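\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ttheta}{\boldsymbol{\theta}}
\newcommand{\ttau}{\boldsymbol{\tau}}
\newcommand{\aalpha}{\boldsymbol{\alpha}}
\newcommand{\un}{\boldsymbol{1}}
\newcommand{\Icrit}{I_{\mathrm{crit},d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{frontmatter}

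\title{The asymptotic number of zonotopes in an arbitrary box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an asymptotic formula for the number of lattice zonotopes inscribed in $[0,n_1]\times\dots\times[0,n_d]$. It holds as soon as the longest side $n_1$ tends to infinity, with no condition on the other sides. The relative error is $O(n_1^{-1/2})$, and this uniform bound is best possible. When the sides are comparable we make the formula explicit, which extends the theorem of Bodini and Buffi\`ere from the cube to all such boxes, with a power-saving error for $d\geq3$. In even dimension, the power of $n_1$ in this formula depends on the shape of the box. We also derive an asymptotic equivalent of the number of convex lattice polygons contained in a square.
\end{abstract}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

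The enumeration of convex lattice polygons began with Arnold \cite{Arnold}, who counted them by area, up to affine maps preserving the lattice. Vershik \cite{Vershik} asked instead how many of them fit in a large square. B\'ar\'any \cite{Barany}, Vershik \cite{Vershik} and Sinai \cite{Sinai} found the logarithmic asymptotics by studying convex lattice chains. For a single chain from $(0,0)$ to $(n,n)$, an asymptotic equivalent is known from the work of Bodini, Duchon, Jacquot and Mutafchiev \cite{BDJM} and of Bureaux and Enriquez \cite{BE}. It contains an oscillating factor that comes from the zeros of the Riemann zeta function.

In dimension $d$, the role of chains is played by \emph{lattice zonotopes}, the Minkowski sums of finitely many segments with endpoints in $\Z^d$. We count them up to translation, lower-dimensional ones included. A zonotope is \emph{inscribed} in $[0,n_1]\times\dots\times[0,n_d]$ if, for each $j$, its projection on the $j$-th axis has length $n_j$. Let $p_{\nn}$ be the number of such zonotopes.

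B\'ar\'any, Bureaux and Lund \cite{BBL} obtained logarithmic asymptotics for zonotopes in a cone. For the cube, Bodini and Buffi\`ere \cite{BB} (see also the earlier version \cite{Buffiere}) proved that
\begin{equation}\label{eq_cube}
p_{(n,\dots,n)}\sim \alpha_d\, e^{\gamma_d}\, n^{\beta_d}\exp\left(\widehat Q_d\big(n^{\frac1{d+1}}\big)+I_{\mathrm{crit}}(d,n)\right),
\end{equation}
where $\widehat Q_d$ is a polynomial of degree $d$ and $I_{\mathrm{crit}}$ collects the contribution of the non-trivial zeros of $\zeta$. They give no error term, and they note that boxes with proportional sides would need a finer analysis.

Unequal sides have been studied in the related problem of partitions of a vector $(n_1,\dots,n_d)$ with $n_1\geq\dots\geq n_d$, one range at a time. Auluck \cite{Auluck} treated $d=2$ with $n_2$ fixed. Wright \cite{Wright} and Robertson \cite{Robertson} treated the range $n_1\cdots n_d\leq n_d^{d+1-\epsilon}$. Bureaux \cite{Bureaux} treated $d=2$ with $n_2=O(\sqrt{n_1})$ and $\log n_1=o(n_2)$.

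We prove one formula for $p_{\nn}$ that covers every box. Throughout, $d\geq2$ is fixed and $n_1\geq\dots\geq n_d\geq1$; a side of length zero only lowers the dimension. With $d(\uu)$ the number of non-zero coordinates of $\uu$, set
\begin{equation}\label{eq_L}
\LL(\ttau)=\sum_{\uu\in\Z_+^d\setminus\{0\}}w_{\uu}\,e^{-\ttau\cdot\uu},\qquad w_{\uu}=\frac{2^{d(\uu)-1}}{\gcd(\uu)} .
\end{equation}
Let $\ttheta\in(0,\infty)^d$ be the unique solution of $\nabla\LL(\ttheta)=-\nn$, and let $\BB$ be the Hessian matrix of $\LL$ at $\ttheta$. We write
\[
W_{\nn}=\frac{\exp\left(\LL(\ttheta)+\nn\cdot\ttheta\right)}{\sqrt{(2\pi)^d\det\BB}},\qquad \sigma(a)=\frac{\sqrt{2\pi a}\;a^ae^{-a}}{a!},\qquad m=n_2+\dots+n_d,
\]
\[
N=\max\left\{\frac{n_1}{n_2},\ \max_{2\leq k\leq d}\,(n_1\cdots n_k)^{\frac1{k+1}}\right\}.
\]
Since $N^4\geq (n_1/n_2)\cdot n_1n_2$, we always have $N\geq\sqrt{n_1}$.

\begin{thm}\label{thm_main}
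For all integers $n_1\geq\dots\geq n_d\geq1$,
\[
p_{\nn}=\sigma(m+1)\,\sigma(n_2)\cdots\sigma(n_d)\;W_{\nn}\,(1+\varepsilon_{\nn}),\qquad \varepsilon_{\nn}=O\left(\frac1N\right),
\]
where the implied constant depends only on $d$. In particular $\varepsilon_{\nn}=O(n_1^{-1/2})$.
\end{thm}

\begin{rem}
We have $\sigma(a)<1$ and $\sigma(a)=1+O(1/a)$. So, as $n_1\to\infty$, the usual saddle-point estimate $p_{\nn}\sim W_{\nn}$ holds if and only if $n_d\to\infty$.
\end{rem}

\begin{rem}
The error term is sharp. In Section~\ref{sec_error} we show that $\varepsilon_{\nn}\sim 3m/(8n_1)$ when $3\leq m=o(\sqrt{n_1})$. Hence, in every dimension, $O(n_1^{-1/2})$ cannot be replaced by $o(n_1^{-1/2})$. The order $1/N$ is also attained for cubes, except when $d=10$.
\end{rem}

In general the point $\ttheta$ is only defined implicitly. It can be eliminated for very thin boxes (Remark~\ref{rem_needle}) and for boxes with comparable sides. Put
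\[
\kappa_d=\frac{2^{d-1}\zeta(d+1)}{\zeta(d)},\qquad \lambda=(\kappa_d\,n_1\cdots n_d)^{\frac1{d+1}},\qquad \tilde\theta_j=\frac{\lambda}{n_j}.
\]

\begin{thm}\label{thm_explicit}
Fix $\epsilon\in(0,1)$. Let $C_d$ and $\Icrit$ be the functions of Definition~\ref{def_terms}, and $Q_d$ the polynomial of Definition~\ref{def_Q}. Uniformly for $n_d\geq\epsilon n_1$, as $n_1\to\infty$,
\[
p_{\nn}=\frac{\kappa_d\,(1+\varepsilon'_{\nn})}{\sqrt{(2\pi)^d(d+1)\lambda^{d+2}}}\,\exp\left(\lambda\,Q_d(\tilde\theta_1^2,\dots,\tilde\theta_d^2)+C_d(\tilde{\ttheta})+\Icrit(\tilde{\ttheta})\right),
\]
where $\varepsilon'_{\nn}=O\big(n_1^{-1/(d+1)}\big)$ if $d\geq3$, and $\varepsilon'_{\nn}=o(1)$ if $d=2$.
\end{thm}

For the cube this is \eqref{eq_cube}. For boxes of a fixed shape, the factor $\lambda^{-(d+2)/2}e^{C_d(\tilde{\ttheta})}$ is a constant times $n_1^{\beta}$, and $\beta$ depends on the shape when $d$ is even. Table~\ref{tab_values} lists the first cases.

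\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\hline
 & $Q_d(y_1,\dots,y_d)$ & $\beta$\\ \hline
$d=2$ & $3$ & $-1-\frac19\big(\frac{n_1}{n_2}+\frac{n_2}{n_1}\big)$\\ \hline
$d=3$ & $4$ & $-\frac{13}{8}$\\ \hline
$d=4$ & $5+b\pi_1-b^2\left(2\pi_2-\frac25\pi_1^2\right)$ & $-\frac{11}5-\frac{5\pi_1^2-7\pi_2}{450\sqrt{y_1y_2y_3y_4}}$\\ \hline
$d=5$ & $6+b\pi_1-b^2\left(2\pi_2-\frac14\pi_1^2\right)$ & $-\frac{11}{4}$\\ \hline
\end{tabular}
\caption{Here $y_j=\tilde\theta_j^2$, $\pi_k=\sum_jy_j^k$ and $b=\frac{\zeta(d-1)\zeta(d)}{12\,\zeta(d-2)\zeta(d+1)}$.}
\label{tab_values}
\end{table}

\subsection{The number of convex lattice polygons}

Buffi\`ere and Marchal \cite{BM} described the fluctuations of a uniform convex lattice polygon in a square. For the enumeration, the passage from chains to polygons is mentioned as an open problem in \cite{BB}. It follows from our estimates in dimension $2$.

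\begin{thm}\label{thm_polygons}
Let $d=2$ and $n_2^2/n_1\to\infty$. Let $q_{\nn}$ be the number of convex lattice polygons inscribed in $[0,n_1]\times[0,n_2]$, and $\bar q_{\nn}$ the number of those contained in it. Then
\[
q_{\nn}\sim\frac{\sqrt3}{2}\,p_{\nn}^2,\qquad \bar q_{\nn}\sim\frac{\sqrt3}{32}\left(\frac{\lambda}{\kappa_2}\right)^2p_{\nn}^2 .
\]
In particular, with $\tilde\theta=(\kappa_2/n)^{1/3}$,
\[
\bar q_{(n,n)}\sim\frac{e^{-8\zeta'(-1)}}{32\sqrt3\,(2\pi)^{8/3}\kappa_2^{8/9}\,n^{10/9}}\exp\left(6\kappa_2^{1/3}n^{2/3}+2I_{\mathrm{crit},2}(\tilde\theta,\tilde\theta)\right).
\]
\end{thm}

Section~\ref{sec_gf} sets up the generating function, and Section~\ref{sec_analysis} estimates it. Along a short side of the box the Cauchy integral is not Gaussian, so in Section~\ref{sec_comparison} we prove a lemma that compares it with integrals that can be evaluated exactly. Theorems~\ref{thm_main} and~\ref{thm_explicit} are proved in Section~\ref{sec_proof}. Section~\ref{sec_error} discusses the error terms, and Section~\ref{sec_polygons} deals with polygons.

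%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The class of zonotopes and its generating function}\label{sec_gf}

Cutting the generators into primitive segments identifies lattice zonotopes with finite multisets of primitive vectors, taken up to sign. As in \cite[Section 2]{BB}, this gives
\[
\sum_{\nn\in\Z_+^d}p_{\nn}\xx^{\nn}=\prod_{\vv\in\Z_+^d\text{ primitive}}(1-\xx^{\vv})^{-2^{d(\vv)-1}} .
\]
Each non-zero $\uu\in\Z_+^d$ is a positive multiple of exactly one primitive vector. Hence, for $x_j=e^{-\tau_j}$ with $\Re\tau_j>0$, the logarithm of this product is the function $\LL$ of \eqref{eq_L}.

Let $\nu_k=\frac1k\prod_{p\mid k}(1-p)$, the product being over primes. Then $|\nu_k|\leq1$ and $\sum_{k\mid g}\nu_k=1/g$, so $\sum_k\nu_kk^{-s}=\zeta(s+1)/\zeta(s)$ for $\Re s>1$. Since $\coth(\tau/2)=\sum_{a\in\Z}e^{-|a|\tau}$, we obtain
\begin{equation}\label{eq_H}
\LL(\ttau)=\sum_{k\geq1}\nu_kH(k\ttau),\qquad H(\ttau)=\frac12\Big(\prod_{j=1}^d\coth\frac{\tau_j}2-1\Big).
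\end{equation}
Summing over $u_1$ first gives a second form:
\begin{equation}\label{eq_Phi}
\begin{aligned}
\LL(\ttau)&=-\log(1-e^{-\tau_1})+\sum_{\vv\in\Z_+^{d-1}\setminus\{0\}}\Phi_{\vv}(\tau_1)\,(x_2,\dots,x_d)^{\vv},\\
\Phi_{\vv}(\tau)&=2^{d(\vv)-1}\sum_{a\in\Z}\frac{e^{-|a|\tau}}{\gcd(a,\vv)}=2^{d(\vv)-1}\sum_{k\mid\gcd(\vv)}\nu_k\coth\frac{k\tau}2 .
\end{aligned}
\end{equation}

On $(0,\infty)^d$, the function $\LL(\ttau)+\nn\cdot\ttau$ is strictly convex, and it tends to infinity when some $\tau_j$ tends to $0$ or to $\infty$. It therefore has a unique critical point $\ttheta$, which is its minimum. As $\LL$ is symmetric, exchanging two coordinates shows that $\theta_1\leq\dots\leq\theta_d$. Cauchy's formula reads
\begin{equation}\label{eq_cauchy}
p_{\nn}=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\exp\left(\LL(\ttau)+\nn\cdot\ttau\right)d\aalpha,\qquad\ttau=\ttheta-i\aalpha .
\end{equation}

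%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Asymptotic analysis of the generating function}\label{sec_analysis}

The letters $c$ and $C$ denote positive constants whose value may change. In the first two subsections they depend only on $d$. We set
\[
\xi_j=e^{-\theta_j},\quad\eta_j=1-\xi_j,\quad\Lambda=\prod_{j=1}^d\frac1{\eta_j},\quad K_j=\Lambda\xi_j\ \ (j\geq2),\quad K_1=K_2 .
\]
Note that $K_1\geq\dots\geq K_d$. The canonical basis is $(\ee_j)$.

\subsection{Decay on the torus}

\begin{lem}\label{lem_decay}
Suppose that $\theta_1\leq1$. For $\aalpha\in[-\pi,\pi]^d$, put $\psi_j=\min(1,\alpha_j^2/\eta_j^2)$. Then
\[
\Delta(\aalpha):=\LL(\ttheta)-\Re\LL(\ttheta-i\aalpha)=2\sum_{\uu}w_{\uu}e^{-\ttheta\cdot\uu}\sin^2\frac{\aalpha\cdot\uu}2\ \geq\ c\sum_{j=1}^dK_j\psi_j .
\]
\end{lem}

\begin{proof}
We show that $\Delta(\aalpha)\geq cK_j\psi_j$ for each $j$. Let $I=\{j:\theta_j\leq1\}$.

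First let $j\in I$, and put $l=\max(j,2)$. The set $U=\{\uu:u_1\geq1,\ u_l\geq1\}$ has total weight $\sum_Ue^{-\ttheta\cdot\uu}=\xi_1K_j\geq K_j/e$. Give $U$ the probability proportional to these weights. Then $u_1$ and $u_l$ are independent geometric variables on $\{1,2,\dots\}$, and each is divisible by a given $q$ with probability at most $1/q$. So $\gcd(\uu)>20$ has probability at most $\sum_{q>20}q^{-2}\leq1/20$.

Let $k=\lfloor\min(1/\eta_j,\pi/|\alpha_j|)\rfloor\geq1$. Then $k\theta_j\leq2$, and
\[
\tfrac14\min(|\alpha_j|/\eta_j,\pi)\leq k|\alpha_j|/2\leq\pi/2,\qquad\text{so that}\qquad\sin^2(k\alpha_j/2)\geq c\psi_j .
\]
The translation $\uu\mapsto\uu'=\uu+k\ee_j$ maps $U$ into itself and divides weights by at most $e^2$. Hence, with probability at least $1-(1+e^2)/20>1/2$, both $\uu$ and $\uu'$ have gcd at most $20$. Moreover
\[
\sin^2\frac{\aalpha\cdot\uu}2+\sin^2\frac{\aalpha\cdot\uu'}2\geq\frac12\sin^2\frac{k\alpha_j}2 .
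\]
Summing over these $\uu$ uses each term of $\Delta(\aalpha)$ at most twice, and gives $\Delta(\aalpha)\geq cK_j\psi_j$.

Now let $j\notin I$. The vectors $\uu=\ee_j+\vv$, with $\vv$ supported on $I$, are primitive, and their total weight is $\xi_j\prod_{l\in I}\eta_l^{-1}\asymp K_j$. For the probability proportional to the weights, $v_l^2$ has mean at most $2/\eta_l^2$, so $\sin^2(\alpha_lv_l/2)$ has mean at most $\psi_l$. We square and average the inequality
\[
\left|\sin\frac{\alpha_j}2\right|\leq\left|\sin\frac{\aalpha\cdot\uu}2\right|+\sum_{l\in I}\left|\sin\frac{\alpha_lv_l}2\right| .
\]
This gives $K_j\sin^2(\alpha_j/2)\leq C\Delta(\aalpha)+CK_j\sum_{l\in I}\psi_l$. Since $K_j\leq K_l$ for $l\in I$, the right-hand side is $O(\Delta(\aalpha))$ by the first case. Finally $\psi_j\leq C\sin^2(\alpha_j/2)$, because $\eta_j\geq1-1/e$.
\end{proof}

\subsection{The saddle-point equation}

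\begin{lem}\label{lem_size}
As $n_1\to\infty$, we have $\theta_1\to0$, $n_j\asymp K_j/\eta_j$ for all $j$, and $\Lambda\asymp N$. Consequently
\begin{equation}\label{eq_regimes}
\frac{n_2^2}{n_1}\asymp\frac{\xi_2}{\eta_2^3\,\eta_3\cdots\eta_d},\qquad\frac{n_d}N\asymp\frac{\xi_d}{\eta_d}.
\end{equation}
\end{lem}

\begin{proof}
The saddle-point equation is $n_j=\sum_{\uu}w_{\uu}u_je^{-\ttheta\cdot\uu}$. In particular $n_1\leq\sum_{\uu}w_{\uu}u_1e^{-\theta_1\un\cdot\uu}$, so $\theta_1\to0$. Lemma~\ref{lem_decay} with $\aalpha=\eta_j\ee_j$, together with $\sin^2x\leq|x|$, gives $cK_j\leq\eta_jn_j$.

For $j\geq2$, the bound $w_{\uu}\leq2^{d-1}$ gives $n_j\leq2^{d-1}K_j/\eta_j$. As $n_2\geq1$, it follows that $K_2\geq c$ when $\eta_2\geq1/2$; otherwise $K_2\geq\xi_2>1/2$. In the sum defining $n_1$, the multiples of $\ee_1$ contribute $\xi_1/\eta_1$, and the other vectors at most $2^{d-1}\sum_{l\geq2}K_l/\eta_1$. So $n_1\leq CK_1/\eta_1$.

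It follows that $n_1/n_2\asymp\eta_2/\eta_1\leq\Lambda$ and $n_1\cdots n_k\leq C\Lambda^{k+1}$ for every $k$, so $N\leq C\Lambda$. Conversely, let $k$ be the number of indices with $\theta_j\leq1$. If $k=1$, then $n_1/n_2\asymp\Lambda$. If $k\geq2$, then $n_1\cdots n_k\asymp\Lambda^{k+1}$.
\end{proof}

\begin{lem}\label{lem_leading}
Suppose that $\theta_d\to0$. Uniformly for $|\tau_j-\theta_j|\leq\theta_j/2$, we have $\LL(\ttau)=\kappa_d/(\tau_1\cdots\tau_d)+o(\Lambda)$. Consequently $n_j\theta_j\sim\kappa_d\Lambda\sim\lambda$, $\theta_j^2B_{jj}\sim2\lambda$, and $\theta_i\theta_jB_{ij}\sim\lambda$ for $i\neq j$.
\end{lem}

\begin{proof}
In \eqref{eq_H}, expand $H(\ttau)=\sum_{J\neq\emptyset}2^{|J|-1}\prod_{j\in J}(e^{\tau_j}-1)^{-1}$. A singleton $J=\{j\}$ contributes $-\log(1-e^{-\tau_j})=o(\Lambda)$ to $\LL$. Since $|e^{k\tau_j}-1|\geq k\theta_j/2$, a set with $2\leq|J|<d$ contributes $O(\prod_{j\in J}\theta_j^{-1})=o(\Lambda)$. By dominated convergence, the full set contributes $(2^{d-1}\sum_k\nu_kk^{-d}+o(1))/(\tau_1\cdots\tau_d)$. This proves the first claim.

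By Cauchy's estimates we may differentiate it at $\ttheta$. This gives $n_j\theta_j\sim\kappa_d/(\theta_1\cdots\theta_d)\sim\kappa_d\Lambda$, and the product over $j$ shows that $\kappa_d\Lambda\sim\lambda$. Differentiating twice gives the entries of $\BB$.
\end{proof}

\subsection{Asymptotic expansion for comparable variables}

We now carry out, off the diagonal, the Mellin analysis of \cite{BE,BB}. For $\Re s>d$, let
\[
F_d(s,\ttau)=\sum_{\uu\in\Z_+^d\setminus\{0\}}\frac{2^{d(\uu)-1}}{(\ttau\cdot\uu)^s},\qquad Z(s,\ttau)=\frac{\zeta(s+1)}{\zeta(s)}\,\Gamma(s)F_d(s,\ttau).
\]
The proof below shows that these functions are meromorphic in $s\in\C$. We write $\int_{(a)}$ for the upward integral along $\Re s=a$.

\begin{defn}\label{def_terms}
We set
\begin{align*}
C_d(\ttau)&=\operatorname*{Res}_{s=0}Z(s,\ttau)=2\log(2\pi)F_d(0,\ttau)-2\,\partial_sF_d(0,\ttau),\\
\Icrit(\ttau)&=\frac1{2i\pi}\left(\int_{(1)}-\int_{(-1/2)}\right)Z(s,\ttau)\,ds-C_d(\ttau).
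\end{align*}
With $b_{2k}$ the Bernoulli numbers, we also define the polynomial
\[
U_d(y)=\frac{\zeta(d)}{\zeta(d+1)}\sum_{0\leq2r\leq d-2}\frac{\zeta(d-2r+1)}{\zeta(d-2r)}\sum_{k_1+\dots+k_d=r}\ \prod_{j=1}^d\frac{b_{2k_j}\,y_j^{k_j}}{(2k_j)!}.
\]
\end{defn}

Apart from $0$, the only possible poles of $Z$ between the two lines are the non-trivial zeros of $\zeta$. So $\Icrit$ is the total contribution of these zeros, and on the diagonal it is the function used in \cite{BB}.

\begin{prop}\label{prop_mellin}
Fix $\epsilon\in(0,1)$. Let $\mathcal K$ be the set of $\ttau\in\C^d$ such that $|\tau_j-\rho_j|\leq\rho_j/2$ for all $j$, for some $\rho\in[\epsilon,1]^d$. Write
\[
\LL(\ttau)=\frac{\kappa_d\,U_d(\tau_1^2,\dots,\tau_d^2)}{\tau_1\cdots\tau_d}+\mathcal R(\ttau).
\]
Then, uniformly for $\ttau\in t\mathcal K$ as $t\to0^+$,
\[
\mathcal R(\ttau)=o(1/t)\qquad\text{and}\qquad\mathcal R(\ttau)=C_d(\ttau)+\Icrit(\ttau)+O(t).
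\]
\end{prop}

\begin{proof}
Let $\ttau\in\mathcal K$, so that $|\arg\tau_j|\leq\pi/6$. For $\Re s>d$ we have $\Gamma(s)F_d(s,\ttau)=\int_0^\infty H(x\ttau)x^{s-1}dx$. For $0<|x|\leq1$,
\[
H(x\ttau)=-\frac12+\sum_{r\geq0}H_r(\ttau)\,x^{2r-d},\qquad H_r(\ttau)=\frac{2^{d-1}}{\tau_1\cdots\tau_d}\sum_{k_1+\dots+k_d=r}\ \prod_{j}\frac{b_{2k_j}\tau_j^{2k_j}}{(2k_j)!}.
\]
Rotate the path to $\arg x=\pm\pi/6$, with the sign of $\Im s$, and integrate this series term by term over $|x|\leq1$. This continues $\Gamma(s)F_d(s,\ttau)$ to $\C$. Its poles are simple and lie among $0$ and the points $d-2r$. The residue at $d-2r\neq0$ is $H_r(\ttau)$, and $F_d(0,\ttau)$ is the constant term of the series. In any vertical strip, away from the poles, the function is $O(e^{-\pi|\Im s|/6})$ uniformly on $\mathcal K$.

By \eqref{eq_H} and Mellin inversion, $\LL(t\ttau)=\frac1{2i\pi}\int_{(d+1)}Z(s,\ttau)t^{-s}ds$. On $\Re s\geq1$ the function $1/\zeta$ is holomorphic, of at most polynomial growth, and vanishes at $1$ \cite[Chapter 3]{Titchmarsh}. So we may move the line to $\Re s=1$. The residues at $s=d-2r\geq2$ give the term containing $U_d$, whence
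\begin{equation}\label{eq_R}
\mathcal R(t\ttau)=\frac1{2i\pi}\int_{(1)}Z(s,\ttau)\,t^{-s}ds .
\end{equation}
This is $o(1/t)$ by the Riemann--Lebesgue lemma. The estimate is uniform because the functions $Z(1+i\,\cdot,\ttau)$, $\ttau\in\mathcal K$, form a compact subset of $L^1$.

Since $Z(s,t\ttau)=t^{-s}Z(s,\ttau)$, the difference $(\mathcal R-C_d-\Icrit)(t\ttau)$ is the same integral along $\Re s=-1/2$. By the functional equation, $\zeta(s+1)/\zeta(s)$ is holomorphic and of polynomial growth for $-3/2\leq\Re s\leq-1/2$. Moving the line to $\Re s=-3/2$ crosses at most a simple pole at $-1$, and gives the bound $O(t)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Comparison of saddle-point integrals}\label{sec_comparison}

It is classical that the saddle-point approximation of a Poisson or Gamma law amounts to replacing a factorial by Stirling's formula; see Daniels \cite{Daniels}. The following lemma transfers this fact to other integrals. The idea of interpolating between two phases and integrating by parts comes from the method of stationary phase \cite[Section 7.7]{Hormander}.

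Fix $\delta>0$ and a partition $\{1,\dots,d\}=I\sqcup J$. Let $K\geq1$. For $j\in J$, let $a_j$ be a positive integer and $r_j\in(0,\delta]$. For $l\in I$, put $r_l=1$. We integrate over the contour
\[
z_l=i\beta_l,\ |\beta_l|\leq\delta\quad(l\in I),\qquad z_j=r_je^{i\beta_j},\ |\beta_j|\leq\pi\quad(j\in J),
\]
and we call $z^*$ its point with $\beta=0$. Let $D_l=\partial/\partial z_l$ for $l\in I$ and $D_j=z_j\,\partial/\partial z_j$ for $j\in J$, so that $\partial/\partial\beta_k=iD_k$ for all $k$. Let $\Omega$ be the polydisk $\{|z_k|<2\delta\}$, and $\|\cdot\|$ the supremum norm on $\Omega$. To a function $f$ holomorphic on $\Omega$ we attach
\begin{gather*}
S=Kf-\sum_{j\in J}a_j\log z_j,\qquad g=\frac1K(D_kS)_{k},\qquad M=\big(D_kD_lS(z^*)\big)_{k,l},\\
G(z)=\int_0^1g'\big(z^*+t(z-z^*)\big)\,dt ,
\end{gather*}
where $g'$ is the Jacobian matrix of $g$. Note that $g$ is holomorphic on $\Omega$, and that $M=KG(z^*)R$ with $R=\diag(r_k)$.

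\begin{defn}
The function $f$ is \emph{admissible}, with constant $C_0$, if:
\begin{itemize}
\item[(A1)] $\|f\|\leq C_0$ and $g(z^*)=0$;
\item[(A2)] $G$ is invertible on $\Omega$, and $\|G^{-1}\|\leq C_0$;
\item[(A3)] $\Re\big(S(z)-S(z^*)\big)\leq-C_0^{-1}K\sum_kr_k\beta_k^2$ on the contour.
\end{itemize}
For such $f$ we write
\[
\langle\varphi\rangle_f=\frac{\sqrt{\det M}}{(2\pi)^{d/2}}\int\varphi(z)\,e^{S(z)-S(z^*)}\,d\beta .
\]
The square root is positive when $M$ is positive definite, and it is continued along deformations of $f$.
\end{defn}

\begin{lem}\label{lem_comparison}
Let $f$ be admissible with constant $C_0$. Let $A$ and $h$ be holomorphic on $\Omega$, with $\|A\|\leq C_0$, $A(z^*)=1$ and $\nabla h(z^*)=0$. Then
\[
\frac{d}{dt}\Big|_{t=0}\langle A\rangle_{f+th}=O\left(\frac{\|h\|}K\right),
\]
with a constant depending only on $d$, $\delta$ and $C_0$. In particular, if $f+th$ is admissible with constant $C_0$ for all $t\in[0,1]$, then $\langle A\rangle_{f+h}=\langle A\rangle_f+O(\|h\|/K)$.
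\end{lem}

\begin{proof}
By Cauchy's estimates, $|\det M|\leq C\prod_kKr_k$. With (A3), this shows that $|\langle\varphi\rangle|$ is at most $C$ times the maximum of $|\varphi|$ on the contour.

We have $g(z)=G(z)(z-z^*)$. So for any holomorphic $\varphi$ we can write $\varphi-\varphi(z^*)=\sum_k\varphi_kg_k$, with the row vector
\[
(\varphi_k)_k=\left(\int_0^1\nabla\varphi\big(z^*+t(z-z^*)\big)\,dt\right)G(z)^{-1}.
\]
Put $T\varphi=\sum_kD_k\varphi_k$. By (A2) and Cauchy's estimates, the $\varphi_k$ and $T\varphi$ are $O(\|\varphi\|)$ on any fixed smaller concentric polydisk containing the contour.

Now integrate the identity $\partial_{\beta_k}(\varphi_ke^S)=i(D_k\varphi_k+Kg_k\varphi_k)e^S$. There is no boundary term for $k\in J$. For $k\in I$, the normalized boundary term is $O(\|\varphi\|\sqrt Ke^{-cK})$ by (A3). Hence
\begin{equation}\label{eq_ibp}
\langle\varphi\rangle=\varphi(z^*)\langle1\rangle-\frac1K\langle T\varphi\rangle+O\left(\frac{\|\varphi\|}{K^2}\right)=\varphi(z^*)\langle1\rangle+O\left(\frac{\|\varphi\|}K\right).
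\end{equation}
Take $\varphi=A\,(h-h(z^*))$. Apply the first form of \eqref{eq_ibp} to $\varphi$, then the second form to $T\varphi$ (on a smaller polydisk) and to $A$. We get
\[
K\langle\varphi\rangle=-T\varphi(z^*)\,\langle A\rangle+O(\|h\|/K).
\]
The function $\varphi$ vanishes to second order at $z^*$, with Hessian $h''=h''(z^*)$. So $T\varphi(z^*)=\frac12\tr\big(Rh''G(z^*)^{-1}\big)$. On the other hand, the derivative of $M$ with respect to $t$ is $\dot M=KRh''R$, and $M=KG(z^*)R$. Therefore $T\varphi(z^*)=\frac12\tr(M^{-1}\dot M)$. The lemma follows, because
\begin{equation}\label{eq_derivative}
\frac{d}{dt}\Big|_{t=0}\langle A\rangle_{f+th}=K\langle\varphi\rangle+\frac12\tr(M^{-1}\dot M)\,\langle A\rangle .
\end{equation}
\end{proof}

The exactly solvable integrals will be products of Gaussian integrals and of
\begin{equation}\label{eq_poisson}
\sqrt{\frac a{2\pi}}\int_{-\pi}^\pi e^{ik\beta}\,e^{a(e^{i\beta}-1-i\beta)}\,d\beta=\sigma(a)\,\frac{a(a-1)\cdots(a-k+1)}{a^k},
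\end{equation}
where $a\geq1$ and $k\geq0$ are integers. The value is $\sigma(a)$ for $k=0$ and for $k=1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the main theorem}\label{sec_proof}

If Theorem~\ref{thm_main} failed, there would be a sequence of boxes with $N|\varepsilon_{\nn}|\to\infty$, and hence with $n_1\to\infty$. After extraction, each $\theta_j$ either stays bounded or tends to infinity. By Lemma~\ref{lem_size}, it is therefore enough to prove that $\varepsilon_{\nn}=O(1/\Lambda)$ along such a sequence. Constants may depend on the sequence. There are two cases, according to the behaviour of $\theta_2$. By \eqref{eq_regimes}, $\theta_2\to\infty$ means that $n_2=o(\sqrt{n_1})$.

\subsection{Thick boxes}\label{sub_thick}

Suppose that $\theta_2$ is bounded. Let $I\supseteq\{1,2\}$ be the set of indices $l$ for which $\theta_l$ is bounded, and $J$ its complement. By Lemma~\ref{lem_size},
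\[
\Lambda\asymp\prod_{l\in I}\theta_l^{-1},\qquad K_l\asymp n_l\theta_l\asymp\Lambda\quad(l\in I),\qquad n_j\asymp\Lambda\xi_j\quad(j\in J).
\]
We use Section~\ref{sec_comparison} with $K=\Lambda$, $a_j=n_j$, $r_j=\xi_j$, and a small $\delta$ to be fixed. The variables are defined by $\tau_l=\theta_l(1-z_l)$ for $l\in I$ and $e^{-\tau_j}=z_j$ for $j\in J$. Put
\[
f_1=\frac1\Lambda\Big(\LL(\ttau)+\sum_{l\in I}n_l\tau_l\Big),\qquad f_0=\frac12\sum_{l\in I}z_l^2+\sum_{j\in J}\frac{n_j}{\Lambda\xi_j}z_j .
\]
The phase attached to $f_1$ is $S=\LL(\ttau)+\nn\cdot\ttau$. We check that $f_t=(1-t)f_0+tf_1$ is admissible, uniformly for $t\in[0,1]$.

Since $|\LL(\ttau)|\leq2^{d-1}\prod_k(1-|e^{-\tau_k}|)^{-1}$, the functions $f_t$ are bounded on $\{|z_k|<1/2\}$. Both phases are critical at $z^*$, which gives (A1). On the contour we have $\alpha_l=\theta_l\beta_l$ and $\alpha_j=\beta_j$. So (A3) holds for $f_1$ by Lemma~\ref{lem_decay}, with a constant independent of $\delta$. It is clear for $f_0$, and it passes to convex combinations.

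The matrix $M$ attached to $f_t$ is real and symmetric, and (A3) gives $M\geq cKR$. So the $I\times I$ block of $G(z^*)$ is at least $c$ times the identity. For $j\in J$ we have $g_j=z_j\partial_jf_t-n_j/\Lambda$, so the $j$-th row of $G(z^*)$ is $\frac{n_j}{\Lambda\xi_j}\ee_j+O(\xi_j)$. Thus $G(z^*)$ is within $o(1)$ of a block triangular matrix with bounded entries and bounded inverse. As $G(z)=G(z^*)+O(\delta)$ on $\Omega$, (A2) holds once $\delta$ is fixed small enough. Then $r_j\leq\delta$ for all late terms of the sequence.

For $f_1$ we have $\det M=\det\BB\prod_{l\in I}\theta_l^2$. So the part of \eqref{eq_cauchy} where $|\alpha_l|\leq\delta\theta_l$ for all $l\in I$ equals $W_{\nn}\langle1\rangle_{f_1}$. On the remaining part $\Delta(\aalpha)\geq c\Lambda$ by Lemma~\ref{lem_decay}, while $\det\BB\leq C\Lambda^{d+2}$. Hence
\begin{equation}\label{eq_thick}
p_{\nn}/W_{\nn}=\langle1\rangle_{f_1}+O(e^{-c\Lambda}).
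\end{equation}
By Lemma~\ref{lem_comparison} and \eqref{eq_poisson},
\[
\langle1\rangle_{f_1}=\langle1\rangle_{f_0}+O(1/\Lambda)=\prod_{j\in J}\sigma(n_j)+O(1/\Lambda).
\]
Finally, $m+1$ and the $n_l$, $l\in I$, are at least $c\Lambda$. Their factors $\sigma$ are thus $1+O(1/\Lambda)$, and $\varepsilon_{\nn}=O(1/\Lambda)$.

\subsection{Thin boxes}\label{sub_thin}

Suppose now that $\xi_2\to0$. Lemma~\ref{lem_size} gives
\[
\Lambda\asymp\frac1{\theta_1},\qquad n_j\asymp\frac{\xi_j}{\theta_1}\quad(j\geq2),\qquad m\asymp\frac{\xi_2}{\theta_1}\asymp n_1\theta_1 .
\]
In particular $m\theta_1\to0$. Here $m$ may stay bounded, and the decay given by Lemma~\ref{lem_decay} is not enough. We extract a residue instead.

Write $\tau=\tau_1$, $\xx=(x_2,\dots,x_d)$, $\nn'=(n_2,\dots,n_d)$, and $|\vv|$ for the sum of the coordinates of $\vv$. By \eqref{eq_Phi},
\begin{gather*}
p_{\nn}=\frac1{2i\pi}\int_{\theta_1-i\pi}^{\theta_1+i\pi}Y(\tau)e^{n_1\tau}d\tau,\\
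Y(\tau)=\frac1{1-e^{-\tau}}\,[\xx^{\nn'}]\exp\Big(\sum_{1\leq|\vv|\leq m}\Phi_{\vv}(\tau)\xx^{\vv}\Big).
\end{gather*}
The function $Y$ is meromorphic, and its non-zero poles have modulus at least $2\pi/m$. Let $\gamma$ be the path obtained from the segment by replacing its part inside the disk $|\tau|\leq1/m$ with the arc of the circle lying to its left. Then
\begin{equation}\label{eq_split}
p_{\nn}=\operatorname*{Res}_{\tau=0}\big(Y(\tau)e^{n_1\tau}\big)+\frac1{2i\pi}\int_\gamma Y(\tau)e^{n_1\tau}d\tau .
\end{equation}

\emph{The residue.} For $|\vv|\leq m$, let $\Psi_{\vv}(\tau)=\tau\Phi_{\vv}(\tau)$. For $|\vv|>m$, let $\Psi_{\vv}$ be the Taylor polynomial of degree $2$ of $\tau\Phi_{\vv}(\tau)$ at $\theta_1$. Each $\Psi_{\vv}$ is holomorphic on $|\tau|\leq3\theta_1$, and $|\Psi_{\vv}|\leq C|\vv|$ there. For $|\vv|\leq m$, this follows from \eqref{eq_Phi} and $m\theta_1\to0$. For $|\vv|>m$, it follows from Cauchy's estimates on $|\tau-\theta_1|\leq\theta_1/2$ and from
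\begin{equation}\label{eq_Phibound}
|\Phi_{\vv}(\tau)|\leq C\coth(\Re\tau/2)\qquad(\Re\tau>0).
\end{equation}
Let $\widetilde\LL=-\log(1-e^{-\tau})+\tau^{-1}\sum_{\vv}\Psi_{\vv}(\tau)\xx^{\vv}$. Then $Y=[\xx^{\nn'}]e^{\widetilde\LL}$, and $\widetilde\LL$ has the same value, gradient and Hessian as $\LL$ at the saddle point.

We use Section~\ref{sec_comparison} with $I=\emptyset$, $\delta=1$, $K=m$ and
\[
(a_k)=(m+1,n_2,\dots,n_d),\qquad r_1=1,\qquad r_j=\xi_j/\xi_2\quad(j\geq2).
\]
Note that $a_k\asymp mr_k$ for all $k$. Substitute $\tau=\theta_1z_1$ and $x_j=\xi_2z_1z_j$. Up to an additive constant, $\widetilde\LL+n_1\tau-\sum_{j\geq2}n_j\log x_j$ becomes $mf-\sum_ka_k\log z_k$, where
\begin{align*}
mf(z)&=n_1\theta_1z_1+\frac{2\xi_2}{\theta_1}\sum_{j\geq2}z_j+E(z),\\
E&=\log\frac\tau{1-e^{-\tau}}+\Big(\coth\frac\tau2-\frac2\tau\Big)\sum_{j\geq2}x_j+\sum_{|\vv|\geq2}\Psi_{\vv}(\tau)\frac{\xx^{\vv}}\tau .
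\end{align*}
Each $\xx^{\vv}$ is divisible by $z_1$. So $E$ is holomorphic on $\Omega'=\{|z_k|<3\}$, where it is $O(\theta_1+\xi_2^2/\theta_1)=O(m\xi_2)$. The saddle point corresponds to $z^*$, and $\det M=\theta_1^2\det\BB$. Integrating over $|\tau|=\theta_1$ and $|x_j|=\xi_j$, with $d\tau=i\theta_1z_1d\beta_1$, we find that the residue in \eqref{eq_split} equals $W_{\nn}\langle z_1\rangle_f$.

Let $f_0=m^{-1}\sum_ka_kz_k/r_k$. As $z^*$ is critical, $f_0(z)=\nabla f(z^*)\cdot z$. Thus
\begin{equation}\label{eq_h}
h:=f-f_0=\frac1m\big(E(z)-\nabla E(z^*)\cdot z\big)=O(\xi_2)\quad\text{on }\Omega',
\end{equation}
and comparing the coefficients of $f$ and $f_0$ gives
\begin{equation}\label{eq_thinsaddle}
n_1\theta_1=(m+1)(1+O(\xi_2)),\qquad2\xi_j/\theta_1=n_j(1+O(\xi_2))\quad(j\geq2).
\end{equation}
Let $\tilde h$ be any holomorphic function with $\nabla\tilde h(z^*)=0$ and $|\tilde h|\leq c_0$ on $\Omega'$. For $f_0+\tilde h$ we have $G(z)=\diag(a_k/(mr_k))+O(c_0)$ on $\Omega$, and
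\[
\Re\big(S(z)-S(z^*)\big)=-\sum_ka_k(1-\cos\beta_k)+O\Big(c_0m\sum_kr_k^2\beta_k^2\Big)
\]
on the contour. Since $r_k\leq1$, the function $f_0+\tilde h$ is admissible, with a fixed constant, when $c_0$ is small. Lemma~\ref{lem_comparison} with $A=z_1$, together with \eqref{eq_poisson}, now gives
\[
\langle z_1\rangle_f=\langle z_1\rangle_{f_0}+O(\xi_2/m)=\prod_k\sigma(a_k)+O(1/\Lambda).
\]
This is the main term of the theorem. We also note that $\det M=(1+O(\xi_2))\prod_ka_k$.

\emph{The integral over $\gamma$.} On $\gamma$ we have $\Re\tau\leq\theta_1$, and both $(1-e^{-\tau})^{-1}$ and $\coth(\tau/2)$ are $O(m)$. Moreover $|\Phi_{\vv}(\tau)|\leq C|\vv|/\theta_1$ for $|\vv|\leq m$, by \eqref{eq_Phibound} on the vertical parts and by \eqref{eq_Phi} on the arc. Take $|x_j|=\xi_j/\sqrt{\xi_2}\leq\sqrt{\xi_2}$. The sum in the definition of $Y$ is then $O(m\sqrt{\xi_2}+\xi_2/\theta_1)=O(m)$, and Cauchy's inequality gives
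\[
|Y(\tau)e^{n_1\tau}|\leq(C\xi_2)^{m/2}e^{\nn\cdot\ttheta}.
\]
When $m=1$, the function $Y=\coth(\tau/2)/(1-e^{-\tau})$ is bounded on $\gamma$, which gives the better bound $Ce^{n_1\theta_1}=C\xi_2e^{\nn\cdot\ttheta}$.

On the other hand $e^{\LL(\ttheta)}\geq1/\theta_1$ and $\theta_1^2\det\BB\leq Cm^d$, so $W_{\nn}\geq cm^{-d/2}e^{\nn\cdot\ttheta}$. Therefore
\begin{equation}\label{eq_gamma}
\frac1{W_{\nn}}\left|\int_\gamma Y(\tau)e^{n_1\tau}d\tau\right|\leq m^{d/2}(C\xi_2)^{\max(m/2,1)} .
\end{equation}
As $\xi_2\to0$, this is $O(\xi_2/m)=O(1/\Lambda)$, and it is $o(1/\Lambda)$ when $m\geq3$. The proof of Theorem~\ref{thm_main} is complete.\qed

\begin{rem}\label{rem_needle}
In the thin case $\xi_2\asymp m^2/n_1$, and \eqref{eq_thinsaddle} gives
\[
\LL(\ttheta)+\nn\cdot\ttheta=2m+1-\log\theta_1+\sum_{j\geq2}n_j\log\frac{2n_1}{(m+1)n_j}+O(m\xi_2).
\]
Together with the value of $\det M$, this shows that, for $m=o(\sqrt{n_1})$,
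\[
p_{\nn}=\frac{(2n_1)^m}{m!\,n_2!\cdots n_d!}\,\exp\left(O\left(m^3/n_1\right)\right).
\]
\end{rem}

\begin{rem}
Theorem~\ref{thm_main} also holds for the zonotopes of the positive orthant with endpoint $\nn$ considered in \cite{BBL}, and so for convex chains with an arbitrary endpoint. The weights are then $w_{\uu}=1/\gcd(\uu)$. Lemmas~\ref{lem_decay} and~\ref{lem_size} and Section~\ref{sub_thick} are unchanged. In Section~\ref{sub_thin} one takes $\Phi_{\vv}(\tau)=\sum_{k\mid\gcd(\vv)}\nu_k/(1-e^{-k\tau})$, and replaces $\coth(\tau/2)$ and its polar part $2/\tau$ by $1/(1-e^{-\tau})$ and $1/\tau$.
\end{rem}

\subsection{The explicit formula}

\begin{defn}\label{def_Q}
Let
\[
\phi_y(x)=\frac{U_d(y_1x_1^2,\dots,y_dx_d^2)}{x_1\cdots x_d}+x_1+\dots+x_d .
\]
The point $\un$ is a critical point of $\phi_0$. The Hessian there has diagonal entries $2$ and other entries $1$, so its determinant is $d+1$. For small $y$, the implicit function theorem gives a critical point $x(y)=\un+O(|y|)$ of $\phi_y$, analytic in $y$. We let $Q_d$ be the Taylor polynomial of total degree $\lfloor d/2\rfloor$ of $y\mapsto\phi_y(x(y))$ at $0$.
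\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm_explicit}]
Let $t=\tilde\theta_d\asymp n_1^{-1/(d+1)}$ and $y_j=\tilde\theta_j^2$. Then $N\asymp\lambda\asymp t^{-d}$, so Theorem~\ref{thm_main} gives $p_{\nn}=W_{\nn}(1+O(t^d))$. Put $\tau_j=\tilde\theta_jx_j$. Since $\tilde\theta_1\cdots\tilde\theta_d=\kappa_d/\lambda$, we have
\[
\LL(\ttau)+\nn\cdot\ttau=\lambda\,\phi_y(x)+\mathcal R(\ttau).
\]
Let $\varrho$ be the maximum of $|\mathcal R(\ttau)|$ over $|x_j-1|\leq1/2$. By Proposition~\ref{prop_mellin}, $\varrho=o(1/t)$. By Cauchy's estimates, the first two derivatives of $\mathcal R$ with respect to $x$ are $O(\varrho)$ near $\un$.

By \eqref{eq_regimes} and Lemma~\ref{lem_leading}, the point $x^*$ corresponding to $\ttheta$ tends to $\un$. It satisfies $\nabla\phi_y(x^*)=O(\varrho/\lambda)$, so $x^*=x(y)+O(\varrho/\lambda)=\un+O(t^2+\varrho/\lambda)$. It follows that
\begin{align*}
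\LL(\ttheta)+\nn\cdot\ttheta&=\lambda\,\phi_y(x(y))+\mathcal R(\tilde{\ttheta})+O(\varrho t^2+\varrho^2/\lambda),\\
\det\BB&=(d+1)\,\lambda^{d+2}\kappa_d^{-2}\,\big(1+O(t^2+\varrho/\lambda)\big).
\end{align*}
Replacing $\phi_y(x(y))$ by $Q_d(y)$ costs $O(\lambda t^{2\lfloor d/2\rfloor+2})=O(t)$. Replacing $\mathcal R$ by $C_d+\Icrit$ also costs $O(t)$. Hence
\begin{equation}\label{eq_eps}
\varepsilon'_{\nn}=O(t+\varrho^2t^d)=O(t)+o(t^{d-2}),
\end{equation}
which proves the theorem.
\end{proof}

By homogeneity, $C_d(t\ttau)=C_d(\ttau)+2F_d(0,\ttau)\log t$. So the exponent of $n_1$ for a fixed shape is
\[
\beta=-\frac{d(d+2)+4F_d(0,\tilde{\ttheta})}{2(d+1)},
\]
where $F_d(0,\ttau)=-\frac12$ for odd $d$, and $F_d(0,\ttau)=H_{d/2}(\ttau)-\frac12$ for even $d$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Discussion of the error terms}\label{sec_error}

\subsection{Sharpness of the uniform bound}

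We compute $\varepsilon_{\nn}$ to first order at both ends of the range of shapes. In case (i) below $N\asymp n_1/m$, and in case (ii) $N\asymp\lambda$.

\begin{prop}
Let $n_1\to\infty$.
\begin{itemize}
\item[(i)] If $3\leq m=o(\sqrt{n_1})$, then $\varepsilon_{\nn}\sim\dfrac{3m}{8n_1}$.
\item[(ii)] If $n_d/N\to\infty$, then $\varepsilon_{\nn}=\dfrac{d(d-10)}{24(d+1)\lambda}+o\left(\dfrac1\lambda\right)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) We keep the notation of Section~\ref{sub_thin}. By \eqref{eq_gamma}, $1+\varepsilon_{\nn}=\langle z_1\rangle_f/\langle z_1\rangle_{f_0}+o(1/\Lambda)$. The function $t\mapsto\langle z_1\rangle_{f_0+th}$ is holomorphic for $|t|\leq c/\xi_2$. By Lemma~\ref{lem_comparison}, it stays within $O(1/m)$ of its value at $0$ there. So its increment from $0$ to $1$ equals its derivative at $0$, up to $O(\xi_2^2/m)=o(1/\Lambda)$.

This derivative is linear in $h$, hence in $E$ by \eqref{eq_h}. We have
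\[
E=\frac\tau2+\sum_{|\vv|=2}\Psi_{\vv}(0)\frac{\xx^{\vv}}\tau+O(m\xi_2^2),
\]
and the remainder contributes $O(\xi_2^2/m)$ by Lemma~\ref{lem_comparison}. The linear term contributes nothing. Put $y_k=z_k/r_k$. By \eqref{eq_derivative} and \eqref{eq_poisson}, a monomial $y_1y_iy_j$ of $E$, with $2\leq i<j$, contributes $0$. Relative to $\langle z_1\rangle_{f_0}$, a monomial $y_1y_j^2$ contributes
\[
\Big(1-\frac1{a_1}\Big)\Big(1-\frac1{a_j}\Big)-1+\frac1{a_1}+\frac1{a_j}=\frac1{a_1a_j}.
\]
The coefficient of $x_j^2$ in \eqref{eq_Phi} is $\coth\frac\tau2-\frac12\coth\tau\sim\frac3{2\tau}$. So $y_1y_j^2$ has coefficient $\frac32\xi_j^2/\theta_1\sim\frac38n_j^2\theta_1$, by \eqref{eq_thinsaddle}. Summing over $j$ gives $\varepsilon_{\nn}\sim\frac38\theta_1m/(m+1)\sim3m/(8n_1)$.

(ii) By \eqref{eq_regimes}, $\theta_d\to0$. So Section~\ref{sub_thick} applies with $J=\emptyset$, and all the factors $\sigma$ are $1+o(1/\lambda)$. By Lemma~\ref{lem_leading}, $f_1$ is within $o(1)$ of
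\[
f_\infty=\frac\lambda\Lambda\Big(\prod_l(1-z_l)^{-1}+\sum_l(1-z_l)\Big)
\]
on $\{|z_l|<1/2\}$. Both functions are critical at $0$, so the segment joining them consists of admissible functions. By \eqref{eq_thick} and Lemma~\ref{lem_comparison}, $1+\varepsilon_{\nn}=\langle1\rangle_{f_\infty}+o(1/\lambda)$.

The last integral has a fixed phase and the large parameter $\lambda$, so its Laplace expansion may be computed in any local holomorphic coordinates. Put $1-z_l=e^{i\omega_l}$ and $\omega_0=-\omega_1-\dots-\omega_d$. The phase becomes $\lambda\sum_{l=0}^de^{i\omega_l}$, and the amplitude $e^{-i\omega_0}$. The first correction is the mean of
\[
-\frac{\omega_0^2}2+\frac\lambda{24}\sum_l\omega_l^4-\frac\lambda6\,\omega_0\sum_l\omega_l^3-\frac{\lambda^2}{72}\Big(\sum_l\omega_l^3\Big)^2,
\]
where $(\omega_0,\dots,\omega_d)$ is a centred Gaussian vector with variances $\frac d{(d+1)\lambda}$ and covariances $-\frac1{(d+1)\lambda}$. This mean is
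\[
\frac1{(d+1)\lambda}\left(-\frac d2+\frac{d^2}8+0-\frac{d(d-1)}{12}\right)=\frac{d(d-10)}{24(d+1)\lambda}.\qedhere
\]
\end{proof}

Letting $m/\sqrt{n_1}$ tend to $0$ arbitrarily slowly in (i) shows that no bound $\varepsilon_{\nn}=o(n_1^{-1/2})$ holds uniformly.

\subsection{The explicit formula in dimension 2}

For $d=2$, the rate that \eqref{eq_eps} gives in Theorem~\ref{thm_explicit} depends on the zeros of $\zeta$. Suppose that $\zeta$ does not vanish for $\Re s>\Theta$, where $1/2\leq\Theta<1$. Then $1/\zeta$ has polynomial growth on $\Re s\geq\Theta+\eta$ for each $\eta>0$, by the argument of \cite[Section 14.2]{Titchmarsh}. Moving the line in \eqref{eq_R} gives $\varrho=O(t^{-\Theta-\eta})$, and so $\varepsilon'_{\nn}=O\big(n_1^{-2(1-\Theta)/3+\eta}\big)$. The value $\Theta=7/8$ announced in the preprint \cite{QRH} yields $O(n_1^{-1/12+\eta})$. None of our theorems depends on that result.

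%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Estimates of the number of convex lattice polygons}\label{sec_polygons}

\begin{proof}[Proof of Theorem~\ref{thm_polygons}]
By \eqref{eq_regimes}, $\theta_2\to0$. Hence $p_{\nn}\sim W_{\nn}=e^{(3+o(1))\lambda}$, by Theorem~\ref{thm_main} and Lemma~\ref{lem_leading}. There are only $O(n_1^4)$ points and segments in the rectangle, so we may count them as polygons.

Listing the edges anticlockwise identifies convex lattice polygons, up to translation, with finite multisets of primitive vectors of $\Z^2$ whose sum is zero. Let $x_j=e^{-\tau_j}$ mark the positive part of the $j$-th coordinate of these vectors, and let $x_j'=e^{-\tau'_j}$ mark its negative part. The generating function of all multisets is then $e^{\mathcal M}$, with
\[
\mathcal M=\frac12\big(\LL(\tau_1,\tau_2)+\LL(\tau_1,\tau_2')+\LL(\tau_1',\tau_2)+\LL(\tau_1',\tau_2')\big).
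\]
Indeed, the factor $\frac12$ gives weight $1$ to a primitive vector inside a quadrant, and each half-axis belongs to two quadrants. Thus $q_{\nn}$ is the coefficient of $(x_1x_1')^{n_1}(x_2x_2')^{n_2}$ in $e^{\mathcal M}$. A bounding box of size $(n_1-k)\times(n_2-l)$ has $(k+1)(l+1)$ positions in the rectangle. So $\bar q_{\nn}$ is the same coefficient in $Ae^{\mathcal M}$, where $A=(1-x_1x_1')^{-2}(1-x_2x_2')^{-2}$.

At $\tau_j=\tau_j'=\theta_j$, the function $\mathcal M$ equals $2\LL(\ttheta)$, and its derivatives in $\tau_j$ and $\tau_j'$ equal $-n_j$. So this is the saddle point. The Hessian acts as $\BB$ on the vectors with $\tau_j'=\tau_j$, and as $\diag(B_{11},B_{22})$ on the vectors with $\tau_j'=-\tau_j$. By Lemma~\ref{lem_leading}, its determinant is
\[
B_{11}B_{22}\det\BB\sim\tfrac43(\det\BB)^2 .
\]

Apply Cauchy's formula with $\tau_j=\theta_j-i\alpha_j$ and $\tau_j'=\theta_j-i\alpha_j'$. By Lemma~\ref{lem_decay}, the integrand divided by its value at the origin has modulus at most
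\[
\exp\Big(-c\Lambda\sum_{j=1}^2\big(\min(1,\alpha_j^2/\theta_j^2)+\min(1,\alpha_j'^2/\theta_j^2)\big)\Big).
\]
This remains true with the factor $A$, whose modulus is largest at the origin. The region where some $|\alpha_j|$ or $|\alpha_j'|$ exceeds $\theta_j$ therefore makes a relative contribution $O(\Lambda^Ce^{-c\Lambda})$. In the remaining region, rescale $\alpha_j$ and $\alpha_j'$ by $\theta_j/\sqrt\Lambda$. By Lemma~\ref{lem_leading} and Cauchy's estimates, the normalized integrand converges pointwise to a Gaussian function, and the bound above dominates it. Hence
\[
q_{\nn}\sim\frac{e^{2\LL(\ttheta)+2\nn\cdot\ttheta}}{(2\pi)^2\sqrt{4/3}\,\det\BB}=\frac{\sqrt3}2\,W_{\nn}^2,\qquad\bar q_{\nn}\sim\frac{q_{\nn}}{(4\theta_1\theta_2)^2}.
\]
Since $\theta_1\theta_2\sim\kappa_2/\lambda$, this proves the first two estimates.

For the square, $F_2(s,(\tilde\theta,\tilde\theta))=2\zeta(s-1)\tilde\theta^{-s}$, so that $C_2(\tilde\theta,\tilde\theta)=-\frac13\log(2\pi\tilde\theta)-4\zeta'(-1)$. The last estimate now follows from Theorem~\ref{thm_explicit}.
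\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnold, Statistics of integral convex polygons, Funct. Anal. Appl. 14 (1980).

\bibitem{Auluck} F.~C. Auluck, On partitions of bipartite numbers, Proc. Cambridge Philos. Soc. 49 (1953) 72--83.

\bibitem{Barany} I. B\'ar\'any, The limit shape of convex lattice polygons, Discrete Comput. Geom. 13 (1995) 279--295.

\bibitem{BBL} I. B\'ar\'any, J. Bureaux, B. Lund, Convex cones, integral zonotopes, limit shape, Adv. Math. 331 (2018) 143--169.

\bibitem{BB} O. Bodini, T. Buffi\`ere, The asymptotic number of zonotopes, arXiv:2610.39900 (2026).

\bibitem{BDJM} O. Bodini, P. Duchon, A. Jacquot, L. Mutafchiev, Asymptotic analysis and random sampling of digitally convex polyominoes, in: Discrete Geometry for Computer Imagery, Springer, 2013.

\bibitem{Buffiere} T. Buffi\`ere, The asymptotic number of lattice zonotopes in a hypercube, arXiv:2106.01005.

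\bibitem{BM} T. Buffi\`ere, P. Marchal, Fluctuations of lattice zonotopes and polygons, arXiv:2303.18045.

\bibitem{Bureaux} J. Bureaux, Partitions of large unbalanced bipartites, Math. Proc. Cambridge Philos. Soc. 157 (2014) 469--487.

\bibitem{BE} J. Bureaux, N. Enriquez, On the number of lattice convex chains, Discrete Analysis 2016:19.

\bibitem{Daniels} H.~E. Daniels, Saddlepoint approximations in statistics, Ann. Math. Statist. 25 (1954) 631--650.

\bibitem{Hormander} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.

\bibitem{QRH} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$, preprint, github.com/openai/math (2026).

\bibitem{Robertson} M.~M. Robertson, Partitions of large multipartites, Amer. J. Math. 84 (1962) 16--34.

\bibitem{Sinai} Ya.~G. Sinai, A probabilistic approach to the analysis of the statistics of convex polygonal lines, Funct. Anal. Appl. 28 (1994) 108--113.

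\bibitem{Titchmarsh} E.~C. Titchmarsh, The Theory of the Riemann Zeta-Function, 2nd ed., Oxford University Press, 1986.

\bibitem{Vershik} A.~M. Vershik, The limit shape of convex lattice polygons and related topics, Funct. Anal. Appl. 28 (1994) 13--20.

\bibitem{Wright} E.~M. Wright, Partitions of large bipartites, Amer. J. Math. 80 (1958) 643--658.

\end{thebibliography}

\end{document}
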